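\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Ra}{\mathrm{Ra}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pO}{{\partial\Omega}}

\begin{document}

\title[Stratified fluids in containers with sloping walls]{The large Rayleigh number limit of a stably stratified fluid in a container with sloping walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76D50, 35Q35, 35B25, 76R50}
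\keywords{Boussinesq equations, diffusion-driven flow, available potential energy}

\begin{abstract}
We prove that, at large Rayleigh number, the density of a stably stratified Boussinesq fluid in a no-slip container obeys a one-dimensional diffusion equation weighted by the cross-sectional area. This justifies a formal theory going back to Walin (1971), for all Leray--Hopf solutions in two and three dimensions. For strictly stable profiles in smooth containers, we obtain the sharp rate $\Ra^{-1/8}$ in the energy norm at every Prandtl number. For insulated containers, including all convex ones, we obtain convergence uniformly in time from arbitrary monotone data when the Prandtl number is also large.

Both proofs rest on the available potential energy, and neither uses a boundary layer expansion. The first bounds the energy supplied by the wall through a single test field in the momentum equation. The second bounds it through an isoperimetric inequality for the level sets of the density.
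\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boussinesq equations in a container}
This paper concerns the limit $\Ra\to\infty$ of the Boussinesq equations in a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$:
\begin{equation}\label{B}
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=\Delta\rho,\\
\Pr^{-1}(\partial_tu+u\cdot\nabla u)+\nabla p=\Delta u-\Ra\,\rho\,e_d,\qquad \dv u=0,
\end{cases}
\end{equation}
with the boundary conditions
\begin{equation}\label{BC}
u=0,\qquad \partial_n\rho=\beta(\rho_e-\rho)\qquad\text{on }\pO.
\end{equation}
Here $x=(x',z)$, the vector $e_d$ points upward, and $n=(n',n_d)$ is the outer normal. The function $\beta\ge0$ is the conductance of the wall, and $\rho_e\in[0,1]$ is an exterior value of the density. The container is insulated if $\beta=0$. We allow $\Pr=\infty$, which gives the Stokes equations. Time is measured in diffusive units, so that $\Ra\to\infty$ at fixed $\Pr$ is the limit of vanishing viscosity and diffusivity, observed on the time scale of diffusion.

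We call $\Omega$ a \emph{container} if it is a bounded Lipschitz domain whose horizontal sections $\Omega_z$ are connected. We normalize it so that $|\Omega|=1$ and $z$ ranges over $(0,H)$, and we set $A(z):=|\Omega_z|$. A function or a set that depends only on $z$ is called \emph{stratified}.

In the absence of diffusion, every stratified density is a state of rest. With diffusion this fails, because a stratified density does not in general satisfy \eqref{BC} on a sloping wall. Phillips \cite{Ph} and Wunsch \cite{Wu} discovered that the mismatch drives a current along the wall. For large $\Ra$ this current is thin and fast, and its return flow affects the whole interior at leading order. Formal boundary layer theory, going back to Walin \cite{Wa}, predicts that a stable stratification $r(t,z)$ evolves according to
\begin{equation}\label{W}
A\,\partial_tr=\partial_z(A\,\partial_zr)+\int_{\partial\Omega_z}\frac{\beta(\rho_e-r)}{|n'|}.
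\end{equation}
We understand \eqref{W}, together with its conditions at $z=0,H$, in the weak form
\begin{equation}\label{Ww}
\frac{d}{dt}\int_\Omega r\psi+\int_\Omega\partial_zr\,\partial_z\psi=\int_\pO\beta(\rho_e-r)\psi\qquad\text{for all }\psi\in X,
\end{equation}
where $X$ is the space of stratified functions in $H^1(\Omega)$. Our goal is to prove this prediction.

The formal theory has been developed in many directions. We mention the work of Woods \cite{Wo} on mixing driven by boundaries, that of Page--Johnson \cite{PJ} on steady flows in closed containers, and the recent expansion of Ding \cite{Di} for a tilted channel. On the rigorous side, limits of strong stratification have been studied in periodic boxes and flat layers \cite{EM,BBFOT}, where a stratified state of rest is available. Sloping walls appear in the analysis of wave reflection in \cite{BDS}, with a prescribed background density. For non-diffusive Darcy and Stokes flows in flat geometries, the asymptotic stability of stratified states is known \cite{El,DGL,Pa,BJPW,BMN}. As far as we know, the passage from \eqref{B} to \eqref{W} has not been proved in any container with sloping walls, even for $d=2$ and $\Pr=\infty$.

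The difficulty appears when one integrates the density equation over $\Omega_z$. The result resembles \eqref{W}, but contains the convective flux $\int_{\Omega_z}\rho u_d$, and the energy inequality only gives $u=O(\Ra^{1/2})$. This flux cannot be discarded on general grounds, since it carries most of the heat in Rayleigh--B\'enard convection. One has to show that the current along the wall never overturns or stirs the interior, although it acts during a number of buoyancy periods that tends to infinity.

We also point out a related model. For $\beta=0$, \eqref{W} is the Fick--Jacobs equation, which approximates pure diffusion in a thin tube \cite{Zw}. Here the container is not thin, and the averaging over sections is done by the flow. It resembles the averaging of a passive scalar along the streamlines of a fast prescribed flow \cite{FW}, except that our flow is generated by the scalar itself.

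\subsection{Main theorems}
Weak solutions, in the sense of Leray and Hopf and with $0\le\rho\le1$, are defined in Section~\ref{sec:weak}. Their kinetic energy, in the units of potential energy, is
\[
\cK(t):=\frac{\|u(t)\|^2}{2\,\Pr\,\Ra},
\]
where $\|\cdot\|$ is the norm of $L^2(\Omega)$. For $\Pr=\infty$ we have $\cK=0$.

We call a container \emph{regular} if $\pO$ is smooth and the height $z$ has exactly two critical points on $\pO$, both nondegenerate.

\begin{theorem}\label{T1}
Let $\Omega$ be a regular container, let $\beta,\rho_e$ be smooth on $[0,T]\times\pO$, and let $\Pr_0>0$. Let $r\in C^\infty([0,T]\times[0,H])$ be a solution of \eqref{Ww} with $\partial_zr<0$ on $[0,T]\times[0,H]$. Then there is a constant $C$ such that, for all $\Ra\ge1$ and $\Pr\in[\Pr_0,\infty]$, every weak solution of \eqref{B}--\eqref{BC} satisfies
\begin{multline}\label{rate}
\sup_{t\le T}\Big(\|\rho(t)-r(t)\|^2+\cK(t)\Big)+\int_0^T\Big(\|\nabla(\rho-r)\|^2+\frac{\|\nabla u\|^2}{\Ra}\Big)dt\\
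\le C\Big(\Ra^{-1/4}+\|\rho_0-r(0)\|^2+\cK(0)\Big).
\end{multline}
\end{theorem}

\begin{remark}
The exponent in \eqref{rate} is sharp. Unless $r$ itself satisfies \eqref{BC}, both time integrals are comparable to $\Ra^{-1/4}$ for every solution starting from $(r(0),0)$. This is proved in Appendix~\ref{app}.
\end{remark}

\begin{remark}
For time-independent $\beta,\rho_e$, the smoothness of $r$ at positive times is automatic (Lemma~\ref{smooth}), so the essential hypothesis is strict stability. Moreover, every smooth $r$ with values in $(0,1)$ and $\partial_zr<0$ occurs. Indeed, by the divergence theorem $r$ solves \eqref{Ww} for
\[
\rho_e=r+\beta^{-1}\big(\partial_nr+x_1n_1(\partial_tr-\partial_z^2r)+\lambda n_1\big),
\]
where $\lambda\in\R$ is arbitrary and $\beta$ is a large constant.
\end{remark}

Theorem~\ref{T1} does not cover insulated containers, in which $\partial_zr$ vanishes at the top and the bottom. For these we have a second result, which allows rough containers and rough data. Let
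\[
V(z):=\int_0^zA,\qquad I(m):=A(V^{-1}(m)),\quad 0<m<1.
\]
Thus $I(m)$ is the area of the section that has volume $m$ below it. We call a container \emph{admissible} if, for some $\Lambda\ge1$,
\begin{equation}\label{adm}
\frac{I(m)}{m^\Lambda}\ \text{ is nonincreasing}\qquad\text{and}\qquad\frac{I(m)}{(1-m)^\Lambda}\ \text{ is nondecreasing.}
\end{equation}
We have $I'(V(z))=A'(z)/A(z)$. In a convex container, $\log A$ is concave by the Brunn--Minkowski inequality, so $I$ is concave and \eqref{adm} holds with $\Lambda=1$. The same formula shows that regular containers are admissible, as are those with $A$ Lipschitz and bounded away from zero.

The \emph{stable rearrangement} $\rho^*$ of a density $\rho$ is the nonincreasing function of $z$ that has the same distribution as $\rho$ in $\Omega$. The \emph{available potential energy} of $\rho$ is
\[
\cE(\rho):=\int_\Omega(\rho-\rho^*)\,z\,dx\ \ge0 .
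\]
It vanishes exactly when $\rho=\rho^*$.

\begin{theorem}\label{T2}
Let $\Omega$ be an admissible container and let $\beta=0$. For every $\varepsilon>0$ there is $\delta=\delta(\Omega,\varepsilon)>0$ with the following property. If $\Ra\ge1/\delta$ and $\Pr\in[1/\delta,\infty]$, then every weak solution of \eqref{B}--\eqref{BC} with $\cK(0)+\cE(\rho_0)\le\delta$ satisfies
\[
\sup_{t\ge0}\|\rho(t)-r(t)\|^2+\int_0^\infty\|\nabla(\rho-r)\|^2dt\le\varepsilon,
\]
where $r$ is the solution of $A\,\partial_tr=\partial_z(A\,\partial_zr)$, in the sense of \eqref{Ww}, with $r(0)=\rho_0^*$.
\end{theorem}

\begin{remark}
The datum may have jumps and homogeneous layers, and no relation between $\Ra$ and $\Pr$ is needed. In the middle part of a straight tube inclined at an angle $\alpha$ to the horizontal, the limit equation is $\partial_tr=\partial_z^2r$. The diffusivity along the tube is therefore $1+\cot^2\alpha$ times the molecular one, which is the factor found formally in \cite{Di}. Theorem~\ref{T2} also holds for Darcy's law; see Remark~\ref{darcy}.
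\end{remark}

\begin{remark}
Theorem~\ref{T2} gives no rate, and we do not know whether its conclusion holds at a fixed finite Prandtl number. The assumption on $\cE(\rho_0)$ cannot be dropped, even if an initial time layer is discarded. In an upright cylinder, an increasing profile can remain at rest and follow the heat flow from $\rho_0$ rather than from $\rho_0^*$.
\end{remark}

\subsection{Overview of the proofs}

\subsubsection{The layer along a flat slope}
The exponents in \eqref{rate} can be read off from the explicit solution of \cite{Ph,Wu}. Consider an insulated plane of inclination $\alpha$, and let $y$ be the distance to it. There is a steady solution of \eqref{B} with $\rho=-z+\theta(y)$ and upslope velocity $v(y)$, namely
\[
\theta=-\frac{\cos\alpha}{\gamma}e^{-\gamma y}\cos\gamma y,\qquad v=2\gamma\cot\alpha\,e^{-\gamma y}\sin\gamma y,\qquad 4\gamma^4=\Ra\sin^2\alpha .
\]
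Hence $\int|\theta'|^2\sim\Ra^{-1/4}$ and $\int|v'|^2\sim\Ra^{3/4}$. The volume flux $\int v=\cot\alpha$ is independent of $\Ra$. The Reynolds number of the layer is thus $\Pr^{-1}\cot\alpha$, which need not be small, and the profile degenerates where the wall is horizontal. For these reasons we do not attempt to prove that the layer is stable.

\subsubsection{Nonlinear analysis}
\emph{Scheme for Theorem~\ref{T1}.} We measure the distance from $\rho$ to $r$ by the local potential energy of Holliday--McIntyre \cite{HM}, with a reference profile that depends on time. A relative energy of this kind was used by Brenier--Cullen \cite{BC} for the semigeostrophic limit. Its evolution contains one term that is linear in $\rho-r$. Equation \eqref{Ww} says precisely that this term vanishes on stratified functions, so it can be written as $-\int F\cdot\nabla'\rho$, where $\nabla'$ is the horizontal gradient. In a layer of width $\delta$ along the wall we absorb it by diffusion, at the cost $\delta$. Outside the layer we evaluate it from the momentum equation, at the cost $\Ra^{-1}\delta^{-3}$. The logarithmic cutoff of Hopf \cite{Ho} makes the inertial term harmless for every $\Pr$.

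\emph{Scheme for Theorem~\ref{T2}.} Here we compare $\rho(t)$ with its own rearrangement. The quantity $\cE$ is due to Lorenz \cite{Lo} and, in this form, to Winters et al.\ \cite{WLRD}. In the non-diffusive stability proofs of Park \cite{Pa} and Bianchini--Jo--Park--Wang \cite{BJPW}, it is decomposed along level sets and serves as a Lyapunov functional that controls $\rho-\rho^*$. We use it in the same role, but diffusion now produces energy:
\[
\frac{d}{dt}(\cK+\cE)\le G(\rho):=\int_0^1\Big(\Pi(S_s)-\frac{\Per(S_s)^2}{I(|S_s|)}\Big)ds,\qquad S_s=\{\rho>s\}.
\]
Here $\Per(S)$ is the area of $\partial S$ in $\Omega$, and $\Pi(S)$ is the signed area of its horizontal projection. The proof has three steps.
\begin{itemize}
\item[(A)] For large $\Ra$ and $\Pr$, the density is nearly stratified at most times, though possibly not monotone. For buoyancy as a mechanism of horizontal homogenization, see also \cite{HKY}.
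\item[(B)] For stratified densities that are not nearly constant, $G\le C(1+W)\cE$, where $W$ is an integral of $\Per(S_s)^2$ with a singular weight.
\item[(C)] The integral $\int_0^\infty W\,dt$ is bounded by a constant, whatever the velocity is.
\end{itemize}
Gr\"onwall's inequality then keeps $\cE$ small. In the limit, the mixing across each level is at least that of \eqref{W}, while the energy inequality shows that the total mixing is at most that of \eqref{W}. This identifies the limit.

\subsection{Notations}
We write $\nabla'$, $\dv'$ and $\Delta'$ for operators in $x'$, and we set $\bar A:=\sup A$, $\langle\rho\rangle:=\int_\Omega\rho$ and $\varrho(x):=\operatorname{dist}(x,\pO)$. A \emph{density} is a measurable function $\Omega\to[0,1]$. Constants $c,C>0$ depend on $\Omega$ and, in the proof of Theorem~\ref{T1} and in the appendix, on $T,r,\beta,\rho_e,\Pr_0$. They never depend on $\Ra$, $\Pr$ or the solution.

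\section{Preliminaries}

\subsection{The horizontal divergence equation}
We use Whitney's theorem \cite{Wh}: a smooth even function of $y\in\R$ is a smooth function of $y^2$, with smooth dependence on parameters.

\begin{lemma}\label{F}
Let $\Omega$ be regular, $f\in C^\infty([0,T]\times\overline\Omega)$ and $g\in C^\infty([0,T]\times\pO)$. Suppose that, at each time, the functional
\[
L(\theta):=\int_\Omega f\theta+\int_\pO g\theta
\]
vanishes on smooth stratified functions. Then there is $F\in C^\infty([0,T]\times\overline\Omega;\R^{d-1})$ such that $L(\theta)=-\int_\Omega F\cdot\nabla'\theta$ for all $\theta\in H^1(\Omega)$.
\end{lemma}

\begin{proof}
We have to solve
\begin{equation}\label{divF}
\dv'F=f\ \text{ in }\Omega,\qquad F\cdot n'=-g\ \text{ on }\pO.
\end{equation}
No derivative in $z$ occurs, so solutions on overlapping ranges of heights can be glued by a partition of unity in $z$. All constructions below are smooth in $t$.

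For $0<z<H$, the sections form a smooth family of smooth connected domains. By the coarea formula on $\pO$, the hypothesis gives $\int_{\Omega_z}f+\int_{\partial\Omega_z}g/|n'|=0$. Hence the Neumann problem $\Delta'w=f$ in $\Omega_z$, with normal derivative $-g/|n'|$, has a unique solution of mean zero. It depends smoothly on $z$, and $F=\nabla'w$ solves \eqref{divF}.

Near the lowest point, $\Omega=\{z>h(x')\}$. By the Morse lemma there is a local diffeomorphism $x'=\Xi(y)$ with $h(\Xi(y))=|y|^2$. Put $J=|\det D\Xi|$ and $F=J^{-1}D\Xi\,\tilde F$. Then \eqref{divF} becomes, for small $z$,
\[
\dv_y\tilde F=\tilde f\ \text{ for }|y|^2\le z,\qquad 2y\cdot\tilde F(y,|y|^2)=-\tilde g(y),
\]
with the smooth functions $\tilde f=Jf$ and $\tilde g=J(1+|\nabla'h|^2)^{1/2}g$. The field $y\int_0^1\tilde f(\tau y,z)\tau^{d-2}d\tau$ has divergence $\tilde f$. After subtracting it, we may assume that $\tilde f=0$. The hypothesis then says that $\tilde g$ has mean zero on each small sphere centered at $y=0$.

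If $d=2$, then $\tilde g$ is odd, so $\tilde g(y)=y\,\Gamma(y^2)$ with $\Gamma$ smooth, and we take $\tilde F=-\Gamma(z)/2$. If $d=3$, let $R_\alpha$ be the rotation by the angle $\alpha$ and put
\[
\chi(y):=\frac1{4\pi}\int_0^{2\pi}\alpha\,\tilde g(R_\alpha y)\,d\alpha .
\]
An integration by parts in $\alpha$ gives $(y_1\partial_2-y_2\partial_1)\chi=\tilde g/2$, so we take $\tilde F=(-\partial_2\chi,\partial_1\chi)$. The highest point is treated in the same way.
\end{proof}

\subsection{Level sets and available potential energy}
For a set $S\subset\Omega$ of finite perimeter, let
\[
\Per(S):=|D1_S|(\Omega),\qquad\Pi(S):=-D_z1_S(\Omega),
\]
so that $|\Pi|\le\Per$. For a density $\rho$ we write $S_s:=\{\rho>s\}$ and $\mu(s):=|S_s|$. We need three standard facts \cite[Chapter 3]{AFP}. The perimeter is lower semicontinuous in $L^1$. It satisfies the relative isoperimetric inequality
\begin{equation}\label{iso}
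\Per(S)\ge c\,\big(|S|(1-|S|)\big)^{1-1/d}.
\end{equation}
Finally, for a density $\rho\in H^1$ and a bounded Borel function $k$, the coarea formula gives
\begin{equation}\label{coarea}
\int_\Omega k(\rho)|\nabla\rho|=\int_0^1k(s)\Per(S_s)\,ds,\qquad-\int_\Omega\partial_z\rho=\int_0^1\Pi(S_s)\,ds .
\end{equation}

The map $x\mapsto V(z)$ sends Lebesgue measure on $\Omega$ to Lebesgue measure on $(0,1)$. We use it to identify stratified functions and sets with functions and sets on $(0,1)$. Let $S^*:=\{V<|S|\}$ and $\cE(S):=\cE(1_S)$. Then $\rho^*=\int_0^11_{S_s^*}ds$, and we set
\[
M_\rho(m):=\int_{\{V<m\}}\rho^*=\int_0^1\min\{\mu(s),m\}\,ds .
\]
Since $dz=dm/I(m)$, and since $0\le\min\{\mu,m\}-\mu m\le m(1-m)$, we have
\begin{equation}\label{M}
\int_\Omega\rho^*z=H\langle\rho\rangle-\int_0^1\frac{M_\rho}{I}\,dm,\qquad 0\le M_\rho(m)-m\langle\rho\rangle\le m(1-m).
\end{equation}
For a continuous function $\varphi\ge0$ on $(0,1)$, define
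\[
D_\varphi(\rho):=\int_{\{0<\mu(s)<1\}}\varphi(\mu(s))\Per(S_s)^2\,ds\ \in[0,\infty].
\]
Throughout, $0\cdot\infty=0$.

\begin{lemma}\label{basic}
For densities $\rho,\tilde\rho$ and measurable sets $S$, we have
\begin{gather}
\cE(\rho)=\int_0^1\cE(S_s)\,ds,\qquad\cE(S)\ge\frac1{\bar A}\int_{S\triangle S^*}\big|V(z)-|S|\big|\,dx,\label{Elevel}\\
\|\rho-\rho^*\|_{L^1}^2\le4\bar A\,\cE(\rho),\qquad\|\rho^*-\tilde\rho^*\|^2\le3\|M_\rho-M_{\tilde\rho}\|_{L^\infty}.\label{Edist}
\end{gather}
With respect to $L^1$ convergence, $\cE$ is continuous and $D_\varphi$ is lower semicontinuous.
\end{lemma}

\begin{proof}
The first identity is the layer cake formula. Since $|S|=|S^*|$, we have $\cE(S)=\int_{S\triangle S^*}|z-V^{-1}(|S|)|\,dx$, and \eqref{Elevel} follows because $V$ is $\bar A$-Lipschitz. The last integral in \eqref{Elevel} is at least $|S\triangle S^*|^2/4$. As $\|\rho-\rho^*\|_{L^1}=\int_0^1|S_s\triangle S_s^*|\,ds$, Jensen's inequality gives the first bound in \eqref{Edist}. The derivative of $M_\rho-M_{\tilde\rho}$ is $\rho^*-\tilde\rho^*$, which is bounded by $1$ and has total variation at most $2$. An integration by parts gives the second bound.

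Rearrangement is a contraction in $L^1$, so $\cE$ is continuous. If $\rho_j\to\rho$ in $L^1$, then $1_{\{\rho_j>s\}}\to1_{S_s}$ in $L^1$ whenever $|\{\rho=s\}|=0$. The claim on $D_\varphi$ follows from the lower semicontinuity of the perimeter and Fatou's lemma.
\end{proof}

To measure how far a density is from being stratified, we fix a sequence $\psi_k\in C_c^\infty(\Omega)$ that is dense in $H_0^1(\Omega)$ and put
\begin{equation}\label{bracket}
[\rho]:=\sum_{k\ge1}2^{-k}\min\Big\{1,\Big|\int_\Omega\rho\,\nabla'\psi_k\Big|\Big\}.
\end{equation}
This quantity is continuous in $L^1$. If $\rho\in H^1$ and $[\rho]=0$, then $\nabla'\rho=0$, and $\rho$ is stratified because the sections are connected.

\section{Weak solutions and the limit equation}\label{sec:weak}

A \emph{weak solution} is a pair $(\rho,u)$ with
\[
\rho\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1),\quad0\le\rho\le1,\quad u\in L^2_{\rm loc}([0,\infty);H^1_0),\quad\dv u=0,
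\]
where $u$ is weakly continuous in $L^2$ if $\Pr<\infty$, and which has the following three properties. First,
\begin{equation}\label{w1}
\frac d{dt}\int_\Omega\rho\phi=\int_\Omega(\rho u-\nabla\rho)\cdot\nabla\phi+\int_\pO\beta(\rho_e-\rho)\phi\qquad\text{for all }\phi\in H^1(\Omega).
\end{equation}
Second, for all $t$ and all smooth divergence-free fields $U(t,x)$ supported in a compact subset of $\Omega$,
\begin{equation}\label{w2}
\Ra\int_0^t\!\!\int_\Omega\rho U_d=-\frac1{\Pr}\Big[\int_\Omega u\cdot U\Big]_0^t+\int_0^t\!\!\int_\Omega\Big(\frac{u\cdot\partial_tU+u\otimes u:\nabla U}{\Pr}-\nabla u:\nabla U\Big).
\end{equation}
Third, for all $t$,
\begin{equation}\label{w3}
\cK(t)+\frac1{\Ra}\int_0^t\|\nabla u\|^2\le\cK(0)-\int_0^t\!\!\int_\Omega\rho u_d .
\end{equation}
In Theorem~\ref{T1} these properties are needed only on $[0,T]$. Weak solutions exist for every initial density $\rho_0$ and every initial velocity of finite energy, by the usual Galerkin approximation of $u$ (see \cite{Te}) and the maximum principle for $\rho$. We do not use their uniqueness, which is not known for $d=3$ and $\Pr<\infty$.

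Since $\rho$ is bounded, \eqref{w1} gives $\partial_t\rho\in L^2_{\rm loc}([0,\infty);(H^1)')$. Mollification in time therefore yields the chain rule
\begin{equation}\label{chain}
\frac d{dt}\int_\Omega e(t,x,\rho)=\int_\Omega(\partial_te)(t,x,\rho)+\big\langle\partial_t\rho,(\partial_se)(t,x,\rho)\big\rangle
\end{equation}
for every smooth function $e(t,x,s)$.

The limit problem \eqref{Ww} is a linear parabolic problem in variational form. For stratified data in $L^2$ it has a unique solution in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);X)$, which satisfies the energy identity.

\begin{lemma}\label{smooth}
Let $\Omega$ be regular, and let $\beta,\rho_e$ be smooth and independent of $t$. Then every solution of \eqref{Ww} is smooth on $(0,\infty)\times[0,H]$.
\end{lemma}

\begin{proof}
The problem has a steady solution, by the Lax--Milgram lemma if $\beta\not\equiv0$, and its bilinear form is symmetric and nonnegative. Hence $r\in C^\infty((0,\infty);X)$ by the spectral theorem, and $r$ is smooth for $0<z<H$ by \eqref{W}.

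Let $\nu=(d-1)/2$. In the coordinates of Lemma~\ref{F}, both $A(z)$ and the integral of a smooth function over the wall below a small height $z$ are integrals over $\{|y|^2<z\}$. By Whitney's theorem, each is $z^\nu$ times a smooth function of $z$. Thus $A=z^\nu a$, and the last term of \eqref{W} is $z^{\nu-1}(b_1-b_0r)$, with smooth $a>0$, $b_0$ and $b_1$. Testing \eqref{Ww} with approximations of $1_{(0,z)}$ gives
\[
a(z)\,\partial_zr(t,z)=\int_0^1\big(za\,\partial_tr-b_1+b_0r\big)(t,\tau z)\,\tau^{\nu-1}d\tau .
\]
Elements of $X$ are $O(|\log z|^{1/2})$ as $z\to0$, because $A\ge cz$ there. This identity and its time derivatives show first that all $\partial_t^jr$ are continuous up to $z=0$, and then by induction that they are of class $C^k$ for every $k$. The same argument applies at $z=H$.
\end{proof}

\section{Relative energy estimates}\label{sec:rel}

In this section we work under the assumptions of Theorem~\ref{T1}. We extend $r$ smoothly to $[0,T]\times\R$ so that $N:=-\partial_zr$ lies between two positive constants. Let $Z(t,\cdot)$ be the inverse of $r(t,\cdot)$, and set
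\[
\theta:=\rho-r,\qquad\xi:=Z(t,\rho)-z,\qquad e(t,z,s):=\int_{r(t,z)}^s\big(z-Z(t,s')\big)ds',\qquad\cR(t):=\int_\Omega e(t,z,\rho).
\]
The function $\xi$ is bounded and $\rho=r(t,z+\xi)$. Suppressing $t$, we obtain
\begin{equation}\label{xi}
\xi=\frac{\theta}{\partial_zr}+O(\xi^2),\qquad\nabla\theta=-N(z+\xi)\nabla\xi+\big(N(z)-N(z+\xi)\big)e_d .
\end{equation}
At $s=\rho$, the substitution $s'=r(y)$ and the identity $\partial_tZ(r(y))=\partial_tr(y)/N(y)$ give
\begin{equation}\label{eder}
e=\int_z^{z+\xi}(y-z)N(y)\,dy,\qquad\partial_te=\int_z^{z+\xi}\partial_tr(y)\,dy,\qquad\partial_ze=\theta,\qquad\partial_se=-\xi .
\end{equation}
In particular, $\cR$, $\|\xi\|^2$ and $\|\theta\|^2$ are comparable.

\begin{proposition}\label{P1}
There are $c_1>0$ and $F\in C^\infty([0,T]\times\overline\Omega;\R^{d-1})$, independent of $\Ra$, $\Pr$ and the solution, such that for a.e.\ $t\in(0,T)$,
\[
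\frac{d\cR}{dt}+c_1\|\nabla\xi\|^2\le\int_\Omega\rho u_d+C\cR-\int_\Omega F\cdot\nabla'\rho .
\]
\end{proposition}

\begin{proof}
By \eqref{chain}, \eqref{w1} and \eqref{eder},
\[
\frac{d\cR}{dt}=\int_\Omega\partial_te+\int_\Omega\xi\,u\cdot\nabla\rho+\int_\Omega\nabla\rho\cdot\nabla\xi-\int_\pO\beta(\rho_e-\rho)\xi .
\]
The field $u$ is orthogonal to the gradient of $e(t,z,\rho)$ and to the gradient field $re_d$. Hence the second integral equals $\int\theta u_d=\int\rho u_d$. For the other integrands, \eqref{xi} and \eqref{eder} give
\begin{align*}
\partial_te&=\xi\,\partial_tr+O(\xi^2),\\
\nabla\rho\cdot\nabla\xi&=-N(z+\xi)\big(|\nabla\xi|^2+\partial_z\xi\big)=-N(z+\xi)|\nabla\xi|^2+\partial_z\theta-\xi\,\partial_z^2r+O(\xi^2),\\
\beta(\rho_e-\rho)\xi&=\beta(\rho_e-r)\xi+O(\xi^2).
\end{align*}
We write $\int_\Omega\partial_z\theta=\int_\pO n_d\theta$ and replace $\xi$ by $\theta/\partial_zr$ in the linear terms. The result is
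\[
\frac{d\cR}{dt}+c\|\nabla\xi\|^2\le\int_\Omega\rho u_d+C\int_\Omega\xi^2+C\int_\pO\xi^2+L(\theta),
\]
where
\[
L(\theta):=\int_\Omega\frac{\partial_tr-\partial_z^2r}{\partial_zr}\,\theta+\int_\pO\frac{\partial_nr-\beta(\rho_e-r)}{\partial_zr}\,\theta .
\]
By the trace inequality, $C\int_\pO\xi^2\le\frac c2\|\nabla\xi\|^2+C'\cR$. If $\psi$ is smooth and stratified, then \eqref{Ww} with the test function $\psi/\partial_zr$ states that $L(\psi)=0$. We conclude by Lemma~\ref{F}, since $\nabla'\theta=\nabla'\rho$.
\end{proof}

\begin{proposition}\label{P2}
For $0\le t\le T$,
\[
-\int_0^t\!\!\int_\Omega F\cdot\nabla'\rho\le\frac{\cK(t)+\cK(0)}2+\int_0^t\Big(\frac{c_1}2\|\nabla\xi\|^2+\frac{\|\nabla u\|^2}{2\,\Ra}+C\cK\Big)+C\,\Ra^{-1/4}.
\]
\end{proposition}

\begin{proof}
Choose $\delta_0\in(0,1)$ so that $\varrho$ is smooth on $\{\varrho\le2\delta_0\}$, and put $\delta=\delta_0\Ra^{-1/4}$. Fix $h\in C^\infty(\R;[0,1])$ with $h=1$ on $(-\infty,0]$ and $h=0$ on $[1,\infty)$. For $\kappa\in(0,1]$, to be chosen below, let
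\[
\chi:=h\big(\kappa\log(\delta/\varrho)\big),\qquad U:=\big(-\partial_z(\chi F),\ \dv'(\chi F)\big).
\]
Then $\chi=1$ for $\varrho\ge\delta$, $\chi=0$ for $\varrho\le e^{-1/\kappa}\delta$, and $|\nabla^j\chi|\le C\kappa\varrho^{-j}$ for $j=1,2$. The field $U$ is smooth, divergence-free and compactly supported in $\Omega$. It satisfies
\begin{equation}\label{U}
|\nabla U|\le C(1+\kappa\varrho^{-2}),\qquad\|U\|^2+\|\partial_tU\|^2+\|\nabla U\|^2\le C_\kappa\delta^{-3},
\end{equation}
where the first constant does not depend on $\kappa$. We split
\[
-\int_\Omega F\cdot\nabla'\rho=-\int_\Omega(1-\chi)F\cdot\nabla'\rho+\int_\Omega\rho U_d .
\]
Since $|\nabla'\rho|\le C|\nabla\xi|$, the first term is at most $C\delta^{1/2}\|\nabla\xi\|\le\frac{c_1}2\|\nabla\xi\|^2+C\delta$.

The time integral of the second term is given by \eqref{w2}. By \eqref{U} and Hardy's inequality $\|u/\varrho\|\le C\|\nabla u\|$,
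\[
\frac1{\Pr\,\Ra}\int_\Omega|u|^2|\nabla U|\le C\cK+\frac{C\kappa}{\Pr_0}\,\frac{\|\nabla u\|^2}{\Ra}.
\]
We fix $\kappa$ so that $C\kappa/\Pr_0\le1/4$. For the remaining terms of \eqref{w2} we use
\[
\frac{\|u\|\,\|\tilde U\|}{\Pr\,\Ra}\le\frac{\cK}2+\frac{\|\tilde U\|^2}{\Pr_0\Ra}\quad\text{for }\tilde U=U,\ \partial_tU,\qquad\frac{\|\nabla u\|\,\|\nabla U\|}{\Ra}\le\frac{\|\nabla u\|^2}{4\,\Ra}+\frac{\|\nabla U\|^2}{\Ra}.
\]
The terms that do not involve the solution add up to at most $C(\delta+\Ra^{-1}\delta^{-3})\le C\,\Ra^{-1/4}$.
\end{proof}

\section{Isoperimetric estimates}\label{sec:iso}

In this section and the next, $\Omega$ is admissible. By \eqref{adm}, $I$ is positive and locally Lipschitz on $(0,1)$, and it extends continuously to $[0,1]$. Moreover,
\begin{equation}\label{Iprop}
\begin{gathered}
I(x)\ge I(m)(x/m)^\Lambda\ \text{ for }x\le m,\qquad I(x)\ge I(m)(1-x)^\Lambda\ \text{ for }x\ge m,\\
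-\frac{\Lambda\bar A}{1-x}\le I'(x)\le\frac{\Lambda\bar A}x\quad\text{for a.e. }x.
\end{gathered}
\end{equation}
For a density $\rho\in H^1$ we define
\[
G(\rho):=-\int_\Omega\partial_z\rho-D_{1/I}(\rho),\qquad W(\rho):=D_w(\rho),\qquad w(m):=\big(m(1-m)\big)^{-2+1/d}.
\]
By \eqref{coarea},
\begin{equation}\label{Gg}
G(\rho)=\int_{\{0<\mu(s)<1\}}g(S_s)\,ds,\qquad g(S):=\Pi(S)-\frac{\Per(S)^2}{I(|S|)}\le\frac{\bar A}4 .
\end{equation}

If $I$ is concave and symmetric, then $S^*$ has the least perimeter among stratified sets of its volume \cite{Bo}, so $g\le0$ on such sets. In general this is false, for instance when the container is narrower at the top than at the bottom. The next lemma bounds the defect.

\begin{lemma}\label{isolem}
For each $\eta\in(0,1/4)$ there is $C_\eta$ such that every stratified set $S$ of finite perimeter, with $m=|S|\in(0,1)$, satisfies
\[
g(S)\le C_\eta\,\cE(S)+\Lambda\,\frac{\Per(S)\,Y(S)}{m(1-m)},\qquad
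Y(S):=\begin{cases}|S\cap\{V>1-\eta\}|&\text{if }m<\eta,\\ |\{V<\eta\}\setminus S|&\text{if }m>1-\eta,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We regard $S$ as a subset of $(0,1)$. Up to a null set, it is a union of intervals whose set of endpoints $\partial S\subset(0,1)$ is locally finite. We have $\Per(S)=\sum_{x\in\partial S}I(x)$, and $\Pi(S)$ is the same sum with a minus sign at the lower endpoints. All quantities in the statement, and also \eqref{adm}, are invariant under the symmetry
\[
S\mapsto\{1-x:x\notin S\},\qquad I(x)\mapsto I(1-x),
\]
which exchanges $m$ and $1-m$.

If $\Per(S)\ge I(m)$, then $g(S)\le0$. We therefore assume that
\begin{equation}\label{small}
\Per(S)<I(m).
\end{equation}
In this case
\begin{equation}\label{gup}
g(S)\le\Per(S)\Big(1-\frac{\Per(S)}{I(m)}\Big)\le I(m)-\Per(S).
\end{equation}
By \eqref{small}, $m\notin\partial S$. Let $(a,b)$ be the component of $(0,1)\setminus\partial S$ that contains $m$. It is either disjoint from $S$ or contained in $S$, and the symmetry exchanges these cases. In the first case we have
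\begin{equation}\label{moved}
|S\cap(b,1)|=|(0,m)\setminus S|\ge m-a>0.
\end{equation}
Then $b\in\partial S$, and \eqref{Elevel} gives
\begin{equation}\label{Elow}
\bar A\,\cE(S)\ge\tfrac12(m-a)^2+(m-a)(b-m)\ge\tfrac12(m-a)(b-a).
\end{equation}

\textbf{Small volumes.} Choose $\ell\in(0,1/4)$ with $(1-2\ell)^\Lambda\ge1/2$, and let $c_0>0$ be the minimum of $I$ on $[\ell,1-\eta]$. Choose $0<\eta_1\le\min\{\eta,\ell\}$ so small that the oscillation of $I$ on $[0,\eta_1]$ is less than $c_0$, and that $I(x)\ge2\Lambda\bar Ax$ there. The latter is possible by \eqref{iso}, applied to the sets $\{V<x\}$. Let $m<\eta_1$.

Suppose that $(a,b)\subset S$. Then $b-a\le m$, so $0<b-m\le a$ and $b<1/2$. By \eqref{Iprop},
\[
\Per(S)\ge I(a)+I(b)\ge2\Lambda\bar Aa+I(m)-2\Lambda\bar A(b-m)\ge I(m),
\]
contrary to \eqref{small}. Hence $(a,b)$ is disjoint from $S$, and $S$ has a component $(b,b')$ with $b'\le b+m$. If $b\le\ell$, then $b'\le2\ell$, and \eqref{Iprop} gives $I(b)+I(b')\ge I(m)$. This is also excluded, and two cases remain.

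Let $\ell<b<1-\eta$. If $a>0$, then $\Per(S)\ge I(a)+c_0>I(m)$. Thus $a=0$ and $S\subset(\ell,1)$. Summing over the components of $S$ and using \eqref{Iprop} and \eqref{Elow}, we get
\[
g(S)\le\Pi(S)\le\int_SI'\le\frac{\Lambda\bar A}\ell\,m\le\frac{2\Lambda\bar A^2}{\ell^2}\,\cE(S).
\]

Let $b\ge1-\eta$. Then $m-a\le Y(S)$ by \eqref{moved}. By \eqref{Iprop},
\[
\Per(S)\ge I(m)\Big(\frac am\Big)^\Lambda\ge I(m)\Big(1-\Lambda\frac{m-a}m\Big),
\]
also when $a=0$. Now \eqref{gup} gives $g(S)\le\Lambda\Per(S)Y(S)/m$.

After decreasing $\eta_1$, the range $m>1-\eta_1$ follows by symmetry.

\textbf{Intermediate volumes.} Let $\eta_1\le m\le1-\eta_1$. By symmetry we may assume that $(a,b)$ is disjoint from $S$. Choose $\ell_1\in(0,\eta_1/2)$, independent of $m$, such that $I(x)\ge I(m)/2$ for $|x-m|\le\ell_1$. If $b-a\le\ell_1$, then $\Per(S)\ge I(a)+I(b)\ge I(m)$, which is excluded. Therefore \eqref{Elow} gives $m-a\le2\bar A\,\cE(S)/\ell_1$.

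If $m-a\le\eta_1/2$, then $I(m)-\Per(S)\le I(m)-I(a)\le C_\eta(m-a)$, since $I$ is locally Lipschitz. Otherwise $I(m)-\Per(S)\le\bar A\le C_\eta(m-a)$. In both cases \eqref{gup} gives $g(S)\le C_\eta\cE(S)$.
\end{proof}

We next integrate over the levels. Very heavy fluid at the top of the container is misplaced for all intermediate levels as well, and so its volume is bounded linearly by $\cE(\rho)$.

\begin{proposition}\label{key}
For each $\sigma\in(0,1/2)$ there is $C_\sigma$ with the following property. Given $\varepsilon,R>0$, there is $\gamma>0$ such that every density $\rho\in H^1$ with
\[
\|\rho-\langle\rho\rangle\|\ge\sigma,\qquad\|\nabla\rho\|\le R,\qquad[\rho]\le\gamma
\]
satisfies
\begin{equation}\label{keyineq}
G(\rho)\le\varepsilon+C_\sigma\big(1+W(\rho)\big)\cE(\rho).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Stratified densities.} We first prove \eqref{keyineq} with $\varepsilon=0$ when $\rho$ is stratified. Let $\eta=\sigma^2/8$ and $\Sigma:=\{s\in(0,1):2\eta\le\mu(s)\le1-2\eta\}$. By Minkowski's inequality,
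\[
\sigma\le\int_0^1\|1_{S_s}-\mu(s)\|\,ds=\int_0^1\big(\mu(1-\mu)\big)^{1/2}ds\le|\Sigma|+\frac\sigma2,
\]
so $|\Sigma|\ge\sigma/2$. Let $s'\in\Sigma$. If $\mu(s)<\eta$, then $S_s\subset S_{s'}$. Hence $S_s\cap\{V>1-\eta\}$ is a subset of $S_{s'}\setminus S_{s'}^*$ on which $V-\mu(s')\ge\eta$, and \eqref{Elevel} gives
\[
\eta\,Y(S_s)\le\bar A\,\cE(S_{s'}).
\]
If $\mu(s)>1-\eta$, the same bound follows from $\{V<\eta\}\setminus S_s\subset S_{s'}^*\setminus S_{s'}$. Averaging over $s'\in\Sigma$, we find that $Y(S_s)\le2\bar A\,\cE(\rho)/(\eta\sigma)$ for all $s$. By \eqref{iso},
\[
\frac{\Per(S_s)}{\mu(s)(1-\mu(s))}\le C\,w(\mu(s))\Per(S_s)^2 .
\]
The claim now follows from Lemma~\ref{isolem}, \eqref{Gg} and \eqref{Elevel}.

\textbf{General densities.} Keep this constant $C_\sigma$, and suppose that no $\gamma$ works. Then there are densities $\rho_j$ that satisfy the first two hypotheses, violate \eqref{keyineq}, and have $[\rho_j]\to0$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a stratified density $\rho$ with $\|\rho-\langle\rho\rangle\|\ge\sigma$. By Lemma~\ref{basic},
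\[
G(\rho)\ge\limsup_jG(\rho_j)\ge\varepsilon+C_\sigma\big(1+W(\rho)\big)\cE(\rho).
\]
This contradicts the first step.
\end{proof}

\section{Energy structure in an insulated container}\label{sec:energy}

Throughout this section $\beta=0$. Then $\langle\rho\rangle$ is conserved, and \eqref{chain} and the Poincar\'e inequality give
\begin{equation}\label{var}
\|\rho(t)-\langle\rho\rangle\|\le e^{-ct},\qquad\int_0^\infty\|\nabla\rho\|^2dt=\frac12\|\rho_0-\langle\rho\rangle\|^2\le1 .
\end{equation}
The norm on the left is nonincreasing in $t$. Taking $\phi=z$ in \eqref{w1} and adding \eqref{w3}, we obtain
\begin{equation}\label{total}
\cK(t)+\int_\Omega\rho(t)z+\frac1{\Ra}\int_0^t\|\nabla u\|^2\le\cK(0)+\int_\Omega\rho_0z-\int_0^t\!\!\int_\Omega\partial_z\rho .
\end{equation}

The next lemma is an integrated form of the level set inequality used in symmetrization \cite{Ta,MR} and in the theory of mixing \cite{WD}. We include a proof that applies to weak solutions.

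\begin{lemma}\label{mix}
Let $M(t,m):=M_{\rho(t)}(m)$. Then $M$ is nonincreasing in $t$. For every continuous $\varphi\ge0$ on $(0,1)$ and all $t_1<t_2$,
\begin{equation}\label{mixing}
\int_{t_1}^{t_2}D_\varphi(\rho)\,dt\le\int_0^1\varphi(m)\big(M(t_1,m)-M(t_2,m)\big)dm .
\end{equation}
Consequently,
\begin{equation}\label{APE}
\int_0^\infty W(\rho)\,dt\le C,\qquad\cK(t)+\cE(\rho(t))\le\cK(0)+\cE(\rho_0)+\int_0^tG(\rho).
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\varphi$ has compact support, and put
\[
\Theta(\mu):=\int_0^1\big(\min\{\mu,m\}-\mu m\big)\varphi(m)\,dm .
\]
Then $\Theta''=-\varphi$, $\Theta(0)=\Theta(1)=0$, and
\begin{equation}\label{Theta}
\int_0^1\Theta(\mu(t,s))\,ds=\int_0^1\varphi(m)\big(M(t,m)-m\langle\rho\rangle\big)dm .
\end{equation}
Let $\omega_h\ge0$ be a standard mollifier on $\R$. For $s\in\R$ set
\[
\mu_h(t,s):=\int_\Omega\int_{-\infty}^{\rho(t,x)-s}\omega_h(y)\,dy\,dx,\qquad q_h(t,s):=\int_\Omega\omega_h(\rho-s)|\nabla\rho|^2dx .
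\]
We have $\partial_s\mu_h=-\int_\Omega\omega_h(\rho-s)$. In \eqref{chain} the transport term drops out, and we get $\partial_t\mu_h=\partial_sq_h$. Integrating by parts in $s$ and using the Cauchy--Schwarz inequality,
\[
\frac d{dt}\int_\R\Theta(\mu_h)\,ds=-\int_\R\varphi(\mu_h)\,|\partial_s\mu_h|\,q_h\,ds\le-\int_\R\varphi(\mu_h)\Big(\int_\Omega\omega_h(\rho-s)|\nabla\rho|\Big)^2ds .
\]
As $h\to0$, we have $\mu_h\to\mu$ for a.e.\ $s$. By \eqref{coarea}, the inner integral tends to $\Per(S_s)$ for a.e.\ $(t,s)$. We integrate in time and apply Fatou's lemma. In view of \eqref{Theta}, this proves \eqref{mixing} for such $\varphi$. Since $M$ is continuous in $m$, it is nonincreasing in $t$. The general case of \eqref{mixing} follows by monotone convergence.

By \eqref{M}, $M(0,m)-M(t,m)\le m(1-m)$. As $m(1-m)w(m)$ is integrable, the choice $\varphi=w$ gives the first bound in \eqref{APE}. The choice $\varphi=1/I$ gives $\int_0^tD_{1/I}(\rho)\le\int_\Omega(\rho^*(t)-\rho_0^*)z$, again by \eqref{M}. Together with \eqref{total}, this is the second bound.
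\end{proof}

In the rest of this section, $(\rho_j,u_j)$ is a sequence of weak solutions with
\begin{equation}\label{seq}
\Ra_j\to\infty,\qquad\Pr_j\to\infty,\qquad\cK_j(0)+\cE(\rho_j(0))\to0,
\end{equation}
where $\Pr_j=\infty$ is allowed.

\begin{lemma}\label{strat}
For every $T>0$, we have $\int_0^T[\rho_j]\,dt\to0$.
\end{lemma}

\begin{proof}
We drop the index $j$, assume that $\cK(0)\le1\le\Pr$, and let constants depend on $T$ and on a function $\psi\in C_c^\infty(\Omega)$. By \eqref{total}, \eqref{var} and the Poincar\'e inequality,
\[
\sup_{t\le T}\cK\le C,\qquad\int_0^T\|u\|_{H^1}^2dt\le C\,\Ra .
\]
Fix $i<d$. The field $U=\partial_i\psi\,e_d-\partial_z\psi\,e_i$ is divergence-free. Put
\[
a(t):=\int_\Omega\rho\,\partial_i\psi,\qquad b(t):=\frac1{\Pr\,\Ra}\int_\Omega u\cdot U .
\]
By \eqref{w2}, $a=-b'+Q$, where
\[
\int_0^T|Q|\,dt\le C\int_0^T\Big(\frac{\|u\|^2}{\Pr\,\Ra}+\frac{\|\nabla u\|}{\Ra}\Big)dt\le C\big(\Pr^{-1}+\Ra^{-1/2}\big).
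\]
We have $|a|\le C$, and $|a'|\le C(1+\|u\|)$ by \eqref{w1}. Also $|b|\le C\|u\|/(\Pr\,\Ra)\le C\,\Ra^{-1/2}$. Therefore
\[
\int_0^Ta^2=\int_0^TaQ-\big[ab\big]_0^T+\int_0^Ta'b\le C\big(\Pr^{-1}+\Ra^{-1/2}\big).
\]
We apply this to each $\psi_k$ in \eqref{bracket} and use dominated convergence in $k$.
\end{proof}

\begin{proposition}\label{stay}
We have $\sup_{t\ge0}\|\rho_j(t)-\rho_j^*(t)\|\to0$.
\end{proposition}

\begin{proof}
Fix $\sigma\in(0,1/2)$, and let $T_j$ be the first time at which $\|\rho_j-\langle\rho_j\rangle\|\le\sigma$. By \eqref{var}, $T_j\le T$ for some $T=T(\sigma)$. For $t\ge T_j$ we have $\|\rho_j-\rho_j^*\|\le2\sigma$, because $\rho_j$ and $\rho_j^*$ have the same distribution.

Given $\varepsilon,R>0$, take $\gamma$ from Proposition~\ref{key} and let
\[
B_j:=\{t\le T:\ \|\nabla\rho_j\|>R\ \text{ or }\ [\rho_j]>\gamma\}.
\]
By \eqref{var} and Lemma~\ref{strat}, $\limsup_j|B_j|\le R^{-2}$. In \eqref{APE} we bound $G$ by \eqref{Gg} on $B_j$, and by \eqref{keyineq} elsewhere. The bounded function $y_j:=\cK_j+\cE(\rho_j)$ thus satisfies
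\[
y_j(t)\le y_j(0)+\varepsilon T+\bar A|B_j|+C_\sigma\int_0^t\big(1+W(\rho_j)\big)y_j\qquad\text{for }t\le T_j .
\]
By \eqref{APE}, the time integral of $1+W(\rho_j)$ over $(0,T)$ is at most $T+C$. Gr\"onwall's inequality gives
\[
\limsup_j\,\sup_{t\le T_j}y_j(t)\le\big(\varepsilon T+\bar AR^{-2}\big)e^{C_\sigma(T+C)}.
\]
Since $C_\sigma$ does not depend on $\varepsilon$ or $R$, the left side is zero. By \eqref{Edist} and $|\rho_j-\rho_j^*|\le1$, we conclude that $\limsup_j\sup_{t\ge0}\|\rho_j-\rho_j^*\|\le2\sigma$. As $\sigma$ is arbitrary, the proof is complete.
\end{proof}

\begin{remark}\label{darcy}
The momentum equation enters the proof of Theorem~\ref{T2} only through \eqref{total} and Lemma~\ref{strat}. Suppose that it is replaced by Darcy's law $u+\nabla p=-\Ra\,\rho e_d$, with $\dv u=0$ and $u\cdot n=0$. Then \eqref{total} holds with $\cK=0$ and with $\|u\|$ in place of $\|\nabla u\|$. In Lemma~\ref{strat} we have $a=-\Ra^{-1}\int u\cdot U$, so $\int_0^Ta^2\le C/\Ra$. Theorem~\ref{T2} therefore holds for this model too.
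\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem~\ref{T1}]
We integrate Proposition~\ref{P1} in time and add \eqref{w3}. The terms $\int\rho u_d$ cancel. By Proposition~\ref{P2},
\[
\cR(t)+\frac{\cK(t)}2+\frac12\int_0^t\Big(c_1\|\nabla\xi\|^2+\frac{\|\nabla u\|^2}{\Ra}\Big)\le\cR(0)+2\cK(0)+C\,\Ra^{-1/4}+C\int_0^t(\cR+\cK).
\]
Recall that $\cR$ is comparable to $\|\theta\|^2$, and note that $\|\nabla\theta\|^2\le C(\|\nabla\xi\|^2+\cR)$ by \eqref{xi}. Gr\"onwall's inequality gives \eqref{rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
It suffices to show that every sequence satisfying \eqref{seq} has a subsequence along which
\begin{equation}\label{goal}
\sup_{t\ge0}\|\rho_j-r\|^2+\int_0^\infty\|\nabla(\rho_j-r)\|^2dt\to0,
\end{equation}
where $r$ solves \eqref{Ww} and $r(0)=\lim_j\rho_j^*(0)$. Indeed, by linearity and the energy identity, the solutions of \eqref{Ww} with data $\rho_j^*(0)$ converge to $r$ in the same norm.

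\textbf{Compactness.} The functions $M_j(t,m):=M_{\rho_j(t)}(m)$ are bounded, nonincreasing in $t$ and $1$-Lipschitz in $m$. By Helly's theorem and a diagonal argument, a subsequence converges for every $t\ge0$, uniformly in $m$. By \eqref{Edist}, $\rho_j^*(t)$ converges in $L^2$ to a nonincreasing stratified density $r(t)$, and the limit of $M_j$ is $M(t,m):=M_{r(t)}(m)$. By Proposition~\ref{stay}, also $\rho_j(t)\to r(t)$ in $L^2$ for every $t$. By \eqref{var}, $\nabla\rho_j\rightharpoonup\nabla r$ in $L^2((0,\infty)\times\Omega)$.

\textbf{Identification of the limit.} Let $q:=-A\,\partial_zr=-I^2\partial_mr\ge0$, regarded as a function of $(t,m)$. The level sets of $r$ are the sets $\{V<\mu(s)\}$, with perimeter $I(\mu(s))$. The substitution $s=r(t,m)$ therefore gives $D_\varphi(r)=\int_0^1\varphi q\,dm$ for a.e.\ $t$. We pass to the limit in \eqref{mixing} for compactly supported $\varphi$, using Lemma~\ref{basic} and Fatou's lemma. For every $t$ we obtain
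\[
\mathcal D(t,m):=M(0,m)-M(t,m)-\int_0^tq(\tau,m)\,d\tau\ge0\qquad\text{for a.e. }m .
\]
On the other hand, the limit of \eqref{total} is $\int_\Omega(r(t)-r(0))z\le-\int_0^t\int_\Omega\partial_zr$. By \eqref{M} and $dz=dm/I$, this says that
\[
\int_0^1\frac{\mathcal D(t,m)}{I(m)}\,dm\le0 .
\]
Hence $\mathcal D(t,\cdot)=0$ a.e. Let $\psi$ be a Lipschitz function of $z$. We multiply $\mathcal D(t,V(z))=0$ by $\psi'(z)$ and integrate by parts on $(0,H)$. There are no boundary terms, since mass is conserved. We get
\[
\int_\Omega\big(r(t)-r(0)\big)\psi=-\int_0^t\!\!\int_\Omega\partial_zr\,\partial_z\psi\qquad\text{for all }t\ge0 .
\]
Lipschitz functions are dense in $X$, as one sees by truncating $\psi'$ and using the Poincar\'e inequality. Thus $r$ is the solution of \eqref{Ww}. In particular, it is continuous in time with values in $L^2$, and it satisfies \eqref{var}.

\textbf{Strong convergence.} For each $m$, the monotone functions $M_j(\cdot,m)$ converge pointwise to a continuous function, hence uniformly on bounded time intervals. By the Lipschitz bound, the convergence is also uniform in $m$. Now \eqref{Edist} and Proposition~\ref{stay} show that $\|\rho_j-r\|\to0$ uniformly on bounded time intervals. The exponential decay in \eqref{var} extends this to $[0,\infty)$. Finally,
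\[
\int_0^\infty\|\nabla\rho_j\|^2dt=\frac12\|\rho_j(0)-\langle\rho_j\rangle\|^2\longrightarrow\frac12\|r(0)-\langle r\rangle\|^2=\int_0^\infty\|\nabla r\|^2dt,
\]
so the weak convergence of the gradients is strong. This proves \eqref{goal}.
\end{proof}

\appendix
\section{Sharpness of the convergence rate}\label{app}

\begin{theorem}
In the setting of Theorem~\ref{T1}, suppose that $\partial_nr\ne\beta(\rho_e-r)$ at some point of $[0,T]\times\pO$. Then there is $c>0$ such that, for $\Ra\ge1/c$, every weak solution with $\|\rho_0-r(0)\|^2+\cK(0)\le\Ra^{-1/4}$ satisfies
\[
\int_0^T\|\nabla(\rho-r)\|^2dt\ge c\,\Ra^{-1/4},\qquad\int_0^T\|\nabla u\|^2dt\ge c\,\Ra^{3/4}.
\]
\end{theorem}

\begin{proof}
Let $\theta=\rho-r$, and let $a$ and $b$ be the norms of $\nabla\theta$ and $\nabla u$ in $L^2((0,T)\times\Omega)$. By \eqref{rate},
\begin{equation}\label{ab}
a\le\|\theta\|_{L^2(0,T;H^1)}\le C\,\Ra^{-1/8},\qquad b\le C\,\Ra^{3/8}.
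\end{equation}
Fix $\psi\in C_c^\infty((0,T)\times\R^d)$ with $\int_0^T\int_\pO(\beta(\rho_e-r)-\partial_nr)\psi=1$. For $0<\ell<1$ we test \eqref{w1} with $\psi_\ell:=\psi\,(1-\varrho/\ell)_+$ and integrate $\nabla r\cdot\nabla\psi_\ell$ by parts. This gives
\[
1=\int_0^T\!\!\int_\Omega\Big(-\theta\,\partial_t\psi_\ell+\big(\partial_tr-\partial_z^2r+u_d\,\partial_zr+u\cdot\nabla\theta\big)\psi_\ell+\nabla\theta\cdot\nabla\psi_\ell\Big)+\int_0^T\!\!\int_\pO\beta\theta\psi .
\]
The function $\psi_\ell$ is supported in a layer of volume $O(\ell)$, and $\|\nabla\psi_\ell\|\le C\ell^{-1/2}$. By Hardy's inequality, $\|u\psi_\ell\|\le C\ell\|\nabla u\|$. Since $\theta$ is bounded, \eqref{ab} and the trace inequality yield
\[
1\le C\Big(\ell+\Ra^{-1/8}+\ell^{-1/2}a+\ell^{3/2}b+(\ell^{-1/2}a)(\ell^{3/2}b)\Big).
\]
Take $\ell=\lambda\Ra^{-1/4}$. Then there is $c_2>0$, independent of $\lambda$, such that
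\[
\max\big\{\lambda^{-1/2}\Ra^{1/8}a,\ \lambda^{3/2}\Ra^{-3/8}b\big\}\ge c_2
\]
for every fixed $\lambda>0$ and all sufficiently large $\Ra$. For a fixed small $\lambda$, the second entry is less than $c_2$ by \eqref{ab}, so $a\ge c\,\Ra^{-1/8}$. For a fixed large $\lambda$, the first entry is less than $c_2$, so $b\ge c\,\Ra^{3/8}$.
\end{proof}

\end{document}
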